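\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\bul}{\bullet}
\newcommand{\can}{{\sf can}}
\newcommand{\udim}{{\sf udim}\,}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\Tor}{{\sf Tor}}
\newcommand{\id}{{\sf id}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Hopf categories of fractions]{Hopf categories of fractions and the Hopf envelope of a noetherian bialgebra}
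\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Ore's theorem for bialgebras and semi-Hopf categories, and use it to determine the Hopf envelope of every right noetherian bialgebra $B$. The image of $B$ in its envelope is the largest cancellative quotient of $B$, and the envelope consists of sums of fractions $aS(b)$, subject to explicit relations. It is again right noetherian, and it is finitely generated if $B$ is. In particular, $B$ embeds in a Hopf algebra if and only if it is cancellative. The same holds for the free Hopf category over a strongly connected right noetherian semi-Hopf category. We deduce that a noetherian bialgebra embeds in a noetherian Hopf algebra as soon as its tensor square has no zero divisors, and we show that for Artin--Schelter regular quantum matrix algebras a single normal grouplike denominator suffices.
\end{abstract}

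\maketitle

\tableofcontents

\section*{Introduction}

Every monoid maps to a universal group. This group is given by generators and relations, and in general little can be read off from that presentation: Malcev \cite{Malcev} showed that even a cancellative monoid need not embed in it. The situation changes completely when any two elements have a common right multiple. By the argument of Ore \cite{Ore}, a cancellative monoid with this property is contained in a group whose elements are fractions $ab^{-1}$. The calculus of fractions of Gabriel and Zisman \cite{GZ} does the same for categories and groupoids.

In non-commutative geometry, monoids are replaced by bialgebras and groups by Hopf algebras. The universal Hopf algebra $HB$ of a bialgebra $B$, called its Hopf envelope, goes back to Takeuchi \cite{Takeuchi} and Manin \cite{Manin}, who used it to pass from quantum semigroups to quantum groups. Gro{\ss}kopf and Vercruysse \cite{GV} extended it to several objects, by constructing the free Hopf category over a semi-Hopf category. All these constructions adjoin infinitely many copies $S(B),S^2(B),\ldots$ of $B$ and then divide out an ideal. In general every copy is needed, as one sees from the basis of the free Hopf algebra over a matrix coalgebra given in \cite{Nichols}. Three basic questions are therefore left unanswered by the construction. When is the map $B\to HB$ injective? Is there a finite description of the elements of $HB$ and of the relations between them? Does $HB$ inherit finiteness properties from $B$? For finite generation, the last question is raised by Farinati in \cite{Farinati}.

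Answers are known for special classes. For commutative bialgebras it is enough to invert the grouplike elements \cite{Takeuchi}. For the FRT construction and its variants there are conditions under which it is enough to invert a quantum determinant, see \cite{Hayashi, FG, Farinati}. These results depend on commutation relations or on a given determinant. In a different direction, Ardizzoni, Menini and Saracco \cite{AMS} showed that the envelope of a finite-dimensional, or more generally right perfect, bialgebra is a quotient of that bialgebra. They observed that in all cases they treat, $HB$ is isomorphic to the space
$$B\oslash B=(B\ot B)/(B\ot B)\Delta(\ker\epsilon).$$

In this paper we answer the three questions for all right noetherian bialgebras. The role of the elements of a monoid is taken over by the multiplicative matrices, that is, the coefficient matrices of finite-dimensional comodules. We call $B$ \emph{cancellative} if these matrices and their transposes are not zero divisors. Every bialgebra has a largest cancellative quotient $B_\can$, which in the noetherian case is reached by finitely many explicit steps. Our main result, Theorem~\ref{main}, says that if $B$ is right noetherian, then $B_\can$ is exactly the image of $B$ in $HB$, and that
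$$B_\can\oslash B_\can\longrightarrow HB,\qquad a\ot b\mapsto aS(b),$$
is bijective. Hence $B$ embeds in a Hopf algebra if and only if it is cancellative, so that no obstruction of Malcev's type occurs. Moreover $HB$ is right noetherian, it is a flat localization of $B_\can$, and it is finitely generated whenever $B$ is. We prove all of this for semi-Hopf categories in which no Hom-object is zero.

The main step is an Ore theorem for semi-Hopf categories, Theorem~\ref{ore}. The denominators we use are not elements, but right ideals which are also right coideals. Part of the method comes from work on the antipode. Ideals of denominators that are coideals occur in Skryabin's paper \cite{Skryabin}. Sciandra \cite{Sciandra} recently combined them with uniform dimension to prove Skryabin's conjecture that noetherian Hopf algebras have a bijective antipode, and Section~\ref{denominators} adapts this argument. There, an ambient Hopf algebra is given from the start. For the embedding theorem it has to be built, together with its comultiplication and its antipode, and this is done in Section~\ref{fractions}.

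In Section~\ref{embedding} we turn to quantum semigroups in the sense of \cite{Manin}. We show that a noetherian bialgebra $B$ is automatically cancellative if $B\ot B$ has no zero divisors (Theorem~\ref{domain}). Consequently, every bialgebra with a filtration whose associated graded algebra is a quantum affine space embeds in a noetherian Hopf algebra, whatever its comultiplication. An example over the real numbers shows that it is not enough for $B$ itself to have no zero divisors. Finally, we show that the envelope of an Artin--Schelter regular quantum matrix algebra is obtained by inverting one normal grouplike element (Theorem~\ref{determinant}).

\section{Preliminaries on semi-Hopf categories}

Throughout, $k$ is a field and all Hom-objects are $k$-vector spaces. We use Sweedler's notation $\Delta(a)=a_{(1)}\ot a_{(2)}$.

\subsection{Semi-Hopf categories and their modules}

Recall from \cite{BCV} that a \emph{semi-Hopf category} $A$ consists of a set of objects, a coalgebra $A_{xy}$ for each pair of objects, and an associative composition $A_{xy}\ot A_{yz}\to A_{xz}$ with units $1_x\in A_{xx}$, such that the compositions and unit maps are coalgebra morphisms. It is a \emph{Hopf category} if there are linear maps $S:A_{xy}\to A_{yx}$ such that
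$$a_{(1)}S(a_{(2)})=\epsilon(a)1_x,\qquad S(a_{(1)})a_{(2)}=\epsilon(a)1_y.$$
The antipode $S$ reverses compositions and comultiplications, and is preserved by morphisms of semi-Hopf categories. With a single object one recovers bialgebras and Hopf algebras. Reversing the composition, the comultiplications or both gives semi-Hopf categories $A^{op}$, $A^{cop}$ and $A^{op,cop}$.

By \cite[Sections 3.2 and 4.1]{GV} there is a Hopf category $HA$ with the same objects as $A$, and a morphism $\eta:A\to HA$ through which every morphism from $A$ to a Hopf category factors uniquely. The linear subcategory generated by the spaces $S^i\eta(A_{xy})$, $i\ge0$, is a Hopf category containing $\eta(A)$. By the universal property it is all of $HA$.

A \emph{right $A$-module} is a family of vector spaces $M=(M_z)$ with associative and unital actions $M_z\ot A_{zw}\to M_w$. We write $A_{x\bul}$ for the module $(A_{xz})_z$, and call its submodules \emph{right ideals at $x$}. A matrix $Z\in M_n(A_{xy})$ acts on columns as a morphism of modules $A_{y\bul}^n\to A_{x\bul}^n$. The standard basis of $k^n$ is denoted by $e_1,\ldots,e_n$.

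\begin{definition}
We say that $A$ is \emph{right noetherian}, respectively has \emph{finite right uniform dimension}, if each module $A_{x\bul}$ is noetherian, respectively has finite uniform dimension. We say that $A$ is \emph{strongly connected} if $A_{xy}\neq0$ for all $x,y$.
\end{definition}

Every bialgebra is strongly connected. Since right $A$-modules can be viewed as modules over the ring obtained by adjoining a unit to $\bigoplus_{x,y}A_{xy}$, we have the following standard facts at our disposal, see \cite[Section 2.2]{MR}. Finite intersections and inverse images of essential submodules are essential, and being essential is transitive. The uniform dimension $\udim$ is additive on direct sums, and is finite for noetherian modules. If $\udim M$ is finite, then a submodule $N$ is essential in $M$ if and only if $\udim N=\udim M$.

\subsection{Multiplicative matrices}

A matrix $X\in M_n(A_{xy})$, with $n\geq1$, is \emph{multiplicative} if
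$$\Delta(X_{ij})=\sum_lX_{il}\ot X_{lj},\qquad\epsilon(X_{ij})=\delta_{ij}.$$
These are the matrices of the finite-dimensional right $A_{xy}$-comodules. Every finite subset of $A_{xy}$ lies in a finite-dimensional subcoalgebra, and every non-zero finite-dimensional subcoalgebra $C$ is spanned by the entries of the matrix of the comodule $C$. The multiplicative matrices of $A^{cop}$ are the transposes $X^t$ of those of $A$. The next lemma is well known.

\begin{lemma}\label{antipode}
A semi-Hopf category is a Hopf category if and only if all its multiplicative matrices are invertible. The inverse of $X$ is then $S(X)=(S(X_{ij}))$.
\end{lemma}

\begin{proof}
If $S$ exists, the antipode axioms say that $S(X)$ is inverse to $X$. For the converse, consider the maps
$$\gamma:A_{xy}\ot A_{yz}\to A_{xy}\ot A_{xz},\qquad c\ot a\mapsto c_{(1)}\ot c_{(2)}a.$$
For a non-zero finite-dimensional subcoalgebra $C$, the restriction $C\ot A_{yz}\to C\ot A_{xz}$ is given by the matrix of the comodule $C$. So $\gamma$ is bijective. Put $S(c)=(\epsilon\ot\id)\gamma^{-1}(c\ot1_x)$. As $\gamma$ commutes with $\Delta\ot\id$ and with the right action of $A$, we have $\gamma^{-1}(c\ot a)=c_{(1)}\ot S(c_{(2)})a$. The antipode axioms follow by applying $\epsilon\ot\id$ to $\gamma\gamma^{-1}(c\ot 1_x)=c\ot1_x$ and to $\gamma^{-1}\gamma(c\ot1_y)=c\ot1_y$.
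\end{proof}

\begin{definition}
A matrix $Z\in M_n(A_{xy})$ is \emph{regular} if $Zu\ne0$ for all non-zero columns $u\in A_{yz}^n$ and $vZ\ne0$ for all non-zero rows $v\in A_{wx}^n$. We say that $A$ is \emph{cancellative} if all multiplicative matrices and all their transposes are regular.
\end{definition}

If $A$ is the linearization of an ordinary category, every multiplicative matrix is conjugate to a diagonal one, and we recover left and right cancellation of morphisms.

\begin{lemma}\label{necessary}
Every semi-Hopf subcategory of a Hopf category with injective antipode is cancellative.
\end{lemma}

\begin{proof}
A multiplicative matrix $X$ is invertible in the Hopf category, hence regular. If $X^tu=0$, applying $S$ gives $S(u)^tS(X)=0$. Hence $S(u)=0$ and $u=0$. In the same way $vX^t=0$ gives $S(X)S(v)^t=0$ and $v=0$.
\end{proof}

\subsection{The largest cancellative quotient}

Let $\mathfrak d$ be the two-sided ideal of $A$ generated by the entries of all columns $u$ and rows $v$ such that $Zu=0$ or $vZ=0$, for some matrix $Z$ which is multiplicative or the transpose of a multiplicative matrix. We write $A'=A/\mathfrak d$.

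\begin{proposition}\label{canquotient}
The quotient $A'$ is a semi-Hopf category. The direct limit $A_\can$ of the sequence $A\to A'\to A''\to\cdots$ is cancellative, and every morphism from $A$ to a cancellative semi-Hopf category factors through $A_\can$. If $A$ is right noetherian and has finitely many objects, the sequence becomes stationary.
\end{proposition}

\begin{proof}
Let $\pi:A\to A'$ be the projection, and suppose that $Xu=0$ with $X$ multiplicative. Then $\epsilon(u_i)=\epsilon((Xu)_i)=0$. Applying $\Delta$ to $Xu=0$ shows that the column with entries
$$t_l=\sum_ju_{j(1)}\ot X_{lj}u_{j(2)}$$
is killed by $X$ acting on the first tensor factor. Hence $(\pi\ot\id)(t_l)=0$. This says that the column with entries $(\pi\ot\id)\Delta(u_j)$ is killed by $X$ acting on the second factor, so that $(\pi\ot\pi)\Delta(u_j)=0$. The other three kinds of generators of $\mathfrak d$ are of this kind for $A^{cop}$, $A^{op}$ or $A^{op,cop}$. Thus $\Delta$ and $\epsilon$ descend to $A'$.

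A multiplicative matrix over $A_\can$ and a vector annihilated by it, or by its transpose, are described by finitely many equations. These already hold at some finite stage, so the vector vanishes at the next stage. Hence $A_\can$ is cancellative. A morphism to a cancellative semi-Hopf category kills $\mathfrak d$, and by induction factors through every stage. The last assertion is the ascending chain condition.
\end{proof}

\section{Hopf categories of fractions}\label{fractions}

\subsection{The Ore condition}

For a multiplicative matrix $X\in M_n(A_{xy})$ and a finite-dimensional subcoalgebra $C\subseteq A_{xz}$, define a right ideal $J(X,C)$ at $z$ by
$$J(X,C)_w=\{b\in A_{zw}\mid e_i\,cb\in XA_{yw}^n\ \text{ for all } c\in C \text{ and all } i\}.$$

\begin{definition}
We say that $A$ is \emph{right Ore} if all the right ideals $J(X,C)$ are non-zero, and \emph{left Ore} if $A^{op,cop}$ is right Ore.
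\end{definition}

For the linearization of a cancellative category, this is the existence of common right multiples.

\begin{proposition}\label{udimore}
A strongly connected cancellative semi-Hopf category of finite right uniform dimension is right Ore.
\end{proposition}

\begin{proof}
A multiplicative matrix $X\in M_n(A_{xy})$ gives an injective morphism $A_{y\bul}^n\to A_{x\bul}^n$. As such a matrix exists for all $x,y$, the modules $A_{x\bul}$ all have the same uniform dimension. Hence $XA_{y\bul}^n$ is essential in $A_{x\bul}^n$. The right ideal $J(X,C)$ is an intersection of finitely many inverse images of this submodule, so it is essential and in particular non-zero.
\end{proof}

Call a submodule $I\subseteq A_{x\bul}^n$ \emph{costable} if $\Delta$, applied to each entry, maps $I_z$ into $I_z\ot A_{xz}$ for all $z$. For a multiplicative matrix $X\in M_n(A_{xy})$ the submodule $XA_{y\bul}^n$ is costable, since
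\begin{equation}\label{imagecostable}
\Delta(Xu)=\sum_{j,l}Xe_l\,u_{j(1)}\ot X_{lj}u_{j(2)}.
\end{equation}
We denote by $\Jj_x$ the set of non-zero costable right ideals at $x$. These will be our denominators.

\begin{lemma}\label{filter}
Let $A$ be cancellative and right Ore, and let $J\in\Jj_x$.
\begin{enumerate}[(i)]
\item $J$ contains the entries of the first row of some multiplicative matrix.
\item If $a\in A_{vx}$ and $aJ=0$, then $a=0$.
\item For $X$ and $C\subseteq A_{xz}$ as above, $J(X,C)\in\Jj_z$.
\item Let $f:J\to A_{v\bul}$ be a morphism of modules and $J'\in\Jj_v$. Then there is $J''\in\Jj_x$ with $J''\subseteq J$ and $f(J'')\subseteq J'$. In particular, any two members of $\Jj_x$ contain a third.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Some component $J_y$ contains a non-zero finite-dimensional right coideal $W$. Since $w=\epsilon(w_{(1)})w_{(2)}$, the counit does not vanish on $W$. Choose a basis $w_1,\ldots,w_m$ with $\epsilon(w_j)=\delta_{1j}$ and write $\Delta(w_j)=\sum_iw_i\ot Y_{ij}$. Then $Y$ is multiplicative and $Y_{1j}=w_j$.

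\ul{(ii)}. With $Y$ as in (i) we have $(a,0,\ldots,0)Y=0$, and $Y$ is regular.

\ul{(iii)}. We only have to show that $J(X,C)$ is costable, and may assume that $C$ is spanned by the entries of a multiplicative matrix $Z$. Let $b\in J(X,C)_w$, fix $i$, and let $\pi:A_{xw}\to A_{xw}^n/XA_{yw}^n$ send $a$ to the class of $e_ia$. The column $e_iZ_{pq}b$ lies in $XA_{yw}^n$, so \eqref{imagecostable} gives
$$\sum_l\pi(Z_{pl}b_{(1)})\ot Z_{lq}b_{(2)}=0\qquad\text{for all }p,q.$$
For fixed $p$ and any linear form $\varphi$, the column with entries $u_l=\varphi\pi(Z_{pl}b_{(1)})\,b_{(2)}$ therefore satisfies $Z^tu=0$. As $Z^t$ is regular, $u=0$. Hence $\pi(Z_{pl}b_{(1)})\ot b_{(2)}=0$ for all $p$, $l$ and $i$, which means that $\Delta(b)\in J(X,C)_w\ot A_{zw}$.

\ul{(iv)}. Take $W\subseteq J_y$ as in (i), a finite-dimensional subcoalgebra $C\subseteq A_{vy}$ containing $f(W)$, and a multiplicative matrix $Y$ with first row in $J'$. Put $K=J(Y,C)\in\Jj_y$. Looking at first coordinates in the definition of $K$ shows that $CK\subseteq J'$. The right ideal $J''=WK\subseteq J$ is costable, it is non-zero by (ii), and $f(J'')=f(W)K\subseteq J'$. The last assertion is the case where $f$ is the inclusion.
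\end{proof}

\subsection{The construction of the category of fractions}

Let $A$ be cancellative and right Ore. By Lemma~\ref{filter}(iv), each set $\Jj_x$ is directed, and we can put
$$Q_{vx}=\varinjlim_{J\in\Jj_x}\Hom_A(J,A_{v\bul}).$$
By the same result, two such morphisms can be composed after restricting the domain of the first. This makes $Q=Q(A)$ a linear category with the same objects as $A$. Left multiplication gives a linear functor $A\to Q$, which is faithful by Lemma~\ref{filter}(ii), and we regard it as an inclusion. If $q\in Q_{vx}$ is represented by $f:J\to A_{v\bul}$, then $qb=f(b)$ for all $b\in J$. Hence:
\begin{equation}\label{order}
\begin{minipage}{0.85\textwidth}
for finitely many $q_i\in Q_{v_ix}$ there is $J\in\Jj_x$ with $q_iJ\subseteq A$ for all $i$; and if $qJ=0$ for some $J\in\Jj_x$, then $q=0$.
\end{minipage}
\end{equation}

\begin{proposition}\label{localization}
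Let $A$ be cancellative and right Ore.
\begin{enumerate}[(i)]
\item All multiplicative matrices of $A$ are invertible in $Q$.
\item Every linear functor $F:A\to\Dd$ which makes all multiplicative matrices invertible extends uniquely to a linear functor $Q\to\Dd$.
\item There is a unique semi-Hopf structure on $Q$ extending that of $A$. Every morphism from $A$ to a Hopf category extends uniquely to a morphism of semi-Hopf categories defined on $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ul{(i)}. Let $X\in M_n(A_{xy})$ be multiplicative and $J=J(X,k1_x)\in\Jj_x$. For $b\in J$ there is a unique column $u$ over $A$ with $Xu=e_jb$. Its $i$-th entry, as a function of $b$, defines an element $X'_{ij}\in Q_{yx}$. We have $XX'e_jb=e_jb$ for all $b\in J$, so $XX'=1$ by \eqref{order}. It also follows from \eqref{order} that $X$ kills no non-zero column over $Q$. As $X(X'X-1)=0$, we get $X'X=1$.

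\ul{(ii)}. Let $J\in\Jj_x$, and let $Y$ be a multiplicative matrix with first row in $J$. Then
$$1_{Fx}=\sum_jF(Y_{1j})\,(F(Y)^{-1})_{j1},$$
so a morphism $r$ in $\Dd$ with $rF(J)=0$ is zero. Given $q\in Q_{vx}$, there is therefore at most one morphism $r$ such that
\begin{equation}\label{extension}
qb\in A\quad\text{and}\quad rF(b)=F(qb)\qquad\text{for all $b$ in some member of $\Jj_x$.}
\end{equation}
To see that $r$ exists, choose $J$ with $qJ\subseteq A$, choose $Y$ as before, and put
$$r=\sum_jF(qY_{1j})\,(F(Y)^{-1})_{j1}.$$
If $b\in J(Y,k1_x)$, then $e_1b=Yu$ for a column $u$ over $A$. Hence $b=\sum_jY_{1j}u_j\in J$ and $F(Y)^{-1}e_1F(b)=F(u)$, so that $rF(b)=\sum_jF(qY_{1j})F(u_j)=F(qb)$.

Put $\tilde F(q)=r$. The characterization \eqref{extension} shows that $\tilde F$ is linear and extends $F$, and that no other functor can extend $F$. Let $q\in Q_{uv}$ and $q'\in Q_{vx}$, and suppose that \eqref{extension} holds for them on $J\in\Jj_v$ and $J'\in\Jj_x$ respectively. By Lemma~\ref{filter}(iv) we may assume that $q'J'\subseteq J$. Then $\tilde F(q)\tilde F(q')F(b)=F(qq'b)$ for $b\in J'$, so $\tilde F(qq')=\tilde F(q)\tilde F(q')$.

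\ul{(iii)}. Let $Q\bul Q$ be the linear category with Hom-spaces $Q_{xy}\ot Q_{xy}$. The comultiplication of $A$ is a linear functor $A\to Q\bul Q$. It makes every multiplicative matrix $X$ invertible: if $X'=X^{-1}$, the inverse of $\Delta(X)$ has entries $\sum_lX'_{lj}\ot X'_{il}$. The counit is a linear functor to $k$, and sends $X$ to the identity matrix. By (ii), both extend uniquely to $Q$, and the uniqueness in (ii) gives coassociativity and counitality. A morphism from $A$ to a Hopf category makes multiplicative matrices invertible by Lemma~\ref{antipode}. Its extension to $Q$ commutes with $\Delta$ and $\epsilon$, again by uniqueness.
\end{proof}

\subsection{Existence of the antipode}

So far we have inverted only the multiplicative matrices of $A$. This corresponds to the first of the infinitely many steps in the construction of $HA$, and the category $Q$ has new multiplicative matrices, such as $(X^{-1})^t$. We now show that no further step is needed. The reason is that $Q$ is simple as a Hopf module over itself, a property which was studied for bialgebras by Radford \cite{Radford}.

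\begin{proposition}\label{rightinverse}
Let $A$ be cancellative and right Ore. Then every multiplicative matrix of $Q$ has a right inverse.
\end{proposition}

\begin{proof}
Fix an object $x$. Consider the abelian category of right $Q$-modules $M$ equipped with right $Q_{xz}$-comodule structures on the spaces $M_z$, such that $\rho(mq)=m_{(0)}q_{(1)}\ot m_{(1)}q_{(2)}$. The subobjects of $Q_{x\bul}^n$ are its costable submodules.

We claim that $Q_{x\bul}$ is a simple object. Let $I$ be a non-zero costable right ideal of $Q$ at $x$. Then $I\cap A_{x\bul}$ is non-zero by \eqref{order}, and it is costable since
$$(I_z\ot Q_{xz})\cap(A_{xz}\ot A_{xz})=(I_z\cap A_{xz})\ot A_{xz}.$$
So $I$ contains the first row of a multiplicative matrix of $A$. This matrix is invertible in $Q$, hence $1_x\in I$, which proves the claim. An endomorphism of $Q_{x\bul}$ is left multiplication by an element $c\in Q_{xx}$ with $\Delta(c)=c\ot1_x$, so it is multiplication by the scalar $\epsilon(c)$.

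Now let $Y\in M_n(Q_{xy})$ be multiplicative. By \eqref{imagecostable}, $YQ_{y\bul}^n$ is a subobject of the semisimple object $Q_{x\bul}^n$. If it were proper, it would be killed by a non-zero morphism $Q_{x\bul}^n\to Q_{x\bul}$. That is, we would have $\lambda Y=0$ for a non-zero row $\lambda\in k^n$. Applying $\epsilon$ gives $\lambda=0$, a contradiction. So $YQ_{y\bul}^n=Q_{x\bul}^n$, and $Y$ has a right inverse.
\end{proof}

To describe the relations between fractions, we extend the notation of \cite{AMS} to several objects. Let $(A\oslash A)_{vx}$ be the quotient of $\bigoplus_yA_{vy}\ot A_{xy}$ by the span of the elements
$$ac_{(1)}\ot bc_{(2)}-\epsilon(c)\,a\ot b,\qquad a\in A_{vy},\ b\in A_{xy},\ c\in A_{yz}.$$
There is a well-defined linear map
$$\theta:(A\oslash A)_{vx}\to(HA)_{vx},\qquad a\ot b\mapsto\eta(a)S\eta(b).$$

\begin{theorem}\label{ore}
Let $A$ be a cancellative right Ore semi-Hopf category. Suppose that $A$ is also left Ore, or that it has finite right uniform dimension. Then $Q(A)$ is a Hopf category, and it is the free Hopf category over $A$. In particular, $\eta:A\to HA$ is injective on all Hom-objects. Moreover, all the maps $\theta$ are bijective.
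\end{theorem}

\begin{proof}
Let $Y\in M_n(Q_{xy})$ be multiplicative. It has a right inverse by Proposition~\ref{rightinverse}, and we show that it is invertible.

Suppose first that $A$ is left Ore. A matrix is invertible in a linear category if and only if its transpose is invertible in the opposite category. So $Q(A^{op,cop})^{op,cop}$ has the universal property of Proposition~\ref{localization}(ii), and by part (iii) we can identify it with $Q$ as a semi-Hopf category. Proposition~\ref{rightinverse} for $A^{op,cop}$ now says that $Y$ has a left inverse.

Suppose next that $A$ has finite right uniform dimension. By \eqref{order}, every non-zero right ideal of $Q$ meets $A$ non-trivially, so $Q$ has finite right uniform dimension as well. Since $Y_{11}\ne0$, it also follows from \eqref{order} that $A_{xz}\neq0$ and $A_{yz}\ne0$ for some object $z$. Multiplicative matrices over these two coalgebras are invertible in $Q$, whence
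$$\udim Q_{x\bul}=\udim Q_{z\bul}=\udim Q_{y\bul}.$$
The split surjection $Y:Q_{y\bul}^n\to Q_{x\bul}^n$ therefore has zero kernel.

In both cases $Q$ is a Hopf category by Lemma~\ref{antipode}, and $Q=HA$ by Proposition~\ref{localization}(iii).

Let $q\in Q_{vx}$. Choose $J\in\Jj_x$ with $qJ\subseteq A$, and $w\in J_z$ with $\epsilon(w)=1$. Since $J$ is costable, $qw_{(1)}\ot w_{(2)}$ lies in $A_{vz}\ot A_{xz}$, and $\theta$ maps it to $q$. So $\theta$ is surjective.

Finally, consider an element $\xi=\sum_ia_i\ot b_i$, where each $b_i$ lies in a finite-dimensional subcoalgebra $C_i\subseteq A_{xy_i}$. Choose $J\in\Jj_x$ such that $S(C_i)J\subseteq A$ for all $i$, and $w\in J_z$ with $\epsilon(w)=1$. For $a=a_i$ and $b=b_i$, we use the defining relations of $A\oslash A$ with $c=S(b_{(2)})w$ and obtain
$$a\ot b=\epsilon\bigl(S(b_{(2)})w\bigr)\,a\ot b_{(1)}\equiv aS(b_{(3)})w_{(1)}\ot b_{(1)}S(b_{(2)})w_{(2)}=aS(b)w_{(1)}\ot w_{(2)}.$$
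Here the last equality is computed in $Q_{vz}\ot Q_{xz}$, between elements of $A_{vz}\ot A_{xz}$. Summing over $i$ gives $\xi\equiv\theta(\xi)w_{(1)}\ot w_{(2)}$. So $\theta$ is injective.
\end{proof}

\section{Free Hopf categories over noetherian semi-Hopf categories}

Theorem~\ref{ore} produces a Hopf category from cancellation. To treat an arbitrary noetherian $A$, we also need to know that its image in $HA$ is cancellative. For the transposed matrices this is not formal, since the antipode of a Hopf algebra need not be injective.

\subsection{Common denominators}\label{denominators}

In this subsection $H$ is a Hopf category and $A\subseteq H$ is a semi-Hopf subcategory with the same objects. A \emph{denominator} for a subset $F\subseteq H_{xy}$ is a non-zero element $b\in A_{yz}$, for some $z$, such that $Fb\subseteq A_{xz}$. The next two lemmas extend the argument that was applied in \cite{Skryabin, Sciandra} to the image of the antipode.

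\begin{lemma}\label{existdenom}
Suppose that $A$ is strongly connected and has finite right uniform dimension, and that the spaces $S^i(A_{xy})$, $i\ge0$, generate $H$. Then every finite subset of a Hom-object of $H$ has a denominator.
\end{lemma}

\begin{proof}
Let $E_{xy}$ be the set of $h\in H_{xy}$ for which the right ideal $\{b\in A_{y\bul}\mid hb\in A\}$ is essential in $A_{y\bul}$. As finite intersections and inverse images of essential submodules are essential, $E$ is a linear subcategory of $H$ containing $A$. It is enough to show that $E=H$.

Multiplicative matrices of $A$ are invertible in $H$. So, as in Proposition~\ref{udimore}, all modules $A_{x\bul}$ have the same uniform dimension. Let $Z\in M_n(E_{xy})$ be invertible in $H$, and choose an essential right ideal $J$ at $y$ with $ZJ^n\subseteq A_{x\bul}^n$. Since $ZJ^n\cong J^n$, the submodule $ZJ^n$ is essential in $A_{x\bul}^n$. Hence the elements $b\in A_{x\bul}$ with $e_jb\in ZJ^n$ form an essential right ideal, and for these $b$ the column $Z^{-1}e_jb$ has entries in $A$. Thus $Z^{-1}$ has entries in $E$.

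By Lemma~\ref{antipode}, it follows that if $E$ contains a subcoalgebra $C$, then it contains the subcoalgebra $S(C)$. So $E$ contains all the $S^i(A_{xy})$.
\end{proof}

\begin{lemma}\label{fraction}
Let $C\subseteq H_{xy}$ be a subcoalgebra with a denominator in $A_{yz}$. Then there are finitely many elements $b_l\in A_{yz}$ and $s_l\in S(A_{yz})$ such that
$$Cb_l\subseteq A_{xz}\qquad\text{and}\qquad\sum_lb_ls_l=1_y.$$
\end{lemma}

\begin{proof}
Put $J=\{b\in A_{yz}\mid Cb\subseteq A_{xz}\}$. For $b\in J$ and $c\in C$ we have
$$b_{(1)}\ot cb_{(2)}=S(c_{(1)})\,(c_{(2)}b)_{(1)}\ot(c_{(2)}b)_{(2)}\in H_{yz}\ot A_{xz}.$$
So $J$ is a non-zero left coideal, and hence contains an element $b$ with $\epsilon(b)=1$. Write $b_{(1)}\ot S(b_{(2)})=\sum_lb_l\ot s_l$, with $b_l\in A_{yz}$ and linearly independent $s_l\in S(A_{yz})$. Then $\sum_lb_ls_l=1_y$. For $c\in C$ we have
$$\sum_lcb_l\ot s_l=(c_{(1)}b)_{(1)}\ot S\bigl((c_{(1)}b)_{(2)}\bigr)c_{(2)}\in A_{xz}\ot H_{zy},$$
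so that $cb_l\in A_{xz}$ for all $l$.
\end{proof}

Sciandra proved that a Hopf algebra of finite right uniform dimension has a bijective antipode \cite[Theorem 6.1]{Sciandra}. This carries over to several objects.

\begin{lemma}\label{bijective}
A strongly connected Hopf category $H$ of finite right uniform dimension has a bijective antipode.
\end{lemma}

\begin{proof}
If $h\in H_{xy}$ and $hH_{yx}=0$, then $h=hb_{(1)}S(b_{(2)})=0$, where $b\in H_{yx}$ is any element with $\epsilon(b)=1$. It follows that independent right ideals of the Hopf algebra $H_{xx}$ generate independent submodules of $H_{x\bul}$. By Sciandra's theorem, $S$ is therefore bijective on each $H_{xx}$.

If $h\in H_{xy}$ and $S(h)=0$, then $S(hH_{yx})=0$. Hence $hH_{yx}=0$ and $h=0$. For surjectivity, let $c\in H_{yx}$ and take $b\in H_{xy}$ with $\epsilon(b)=1$. Applying $S$ to $1_x=b_{(1)}S(b_{(2)})$ gives
$$c=\bigl(cS^2(b_{(2)})\bigr)S(b_{(1)})\in H_{yy}S(H_{xy})=S(H_{yy})S(H_{xy})=S(H_{xy}).\qedhere$$
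\end{proof}

\subsection{The noetherian case}

We can now state the main result.

\begin{theorem}\label{main}
Let $A$ be a strongly connected right noetherian semi-Hopf category, for instance a right noetherian bialgebra.
\begin{enumerate}[(i)]
\item The image of $\eta:A\to HA$ is the largest cancellative quotient $A_\can$. In particular, $A$ embeds in a Hopf category if and only if it is cancellative.
\item $HA=Q(A_\can)$, and the maps
$$(A_\can\oslash A_\can)_{xy}\to(HA)_{xy},\qquad a\ot b\mapsto aS(b),$$
are bijective.
\item Every right ideal of $HA$ is generated by its intersection with $A_\can$. The Hopf category $HA$ is right noetherian and has a bijective antipode.
\item If $A$ is generated as a linear category by subspaces $C_{xy}\subseteq A_{xy}$, then $HA$ is generated as a linear category by the spaces $\eta(C_{xy})$ and $S\eta(C_{xy})$.
\end{enumerate}
\end{theorem}

\begin{proof}
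Put $H=HA$ and $\bar A=\eta(A)$. Every semi-Hopf quotient of $A$ is right noetherian. It is also strongly connected, since the counit of a non-zero coalgebra is non-zero. So Lemmas~\ref{existdenom} and~\ref{fraction} apply to $\bar A\subseteq H$ and to any finite-dimensional subcoalgebra of a Hom-object of $H$. They show that every $h\in H_{xy}$ can be written as
\begin{equation}\label{hfraction}
h=\sum_l(hb_l)s_l,\qquad\text{with } b_l\in\bar A,\quad hb_l\in\bar A,\quad\sum_lb_ls_l=1_y.
\end{equation}
Hence every right ideal of $H$ is generated by its intersection with $\bar A$, and $H$ is right noetherian. By Lemma~\ref{bijective} its antipode is bijective, and so $\bar A$ is cancellative by Lemma~\ref{necessary}. By Proposition~\ref{canquotient}, the map $A\to\bar A$ factors through $A_\can$.

On the other hand, $A_\can$ is right Ore by Proposition~\ref{udimore}, and therefore embeds in a Hopf category by Theorem~\ref{ore}. So $A\to A_\can$ factors through $\bar A$. We conclude that $\bar A=A_\can$, which proves (i) and (iii).

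Every morphism from $A$ to a Hopf category factors through $\bar A$, so $H$ is also the free Hopf category over $A_\can$. Now (ii) is Theorem~\ref{ore}. Finally, (iv) follows from (ii), because $S$ reverses compositions.
\end{proof}

\begin{corollary}\label{bialgebra}
Let $B$ be a right noetherian bialgebra. Then its Hopf envelope $HB\cong B_\can\oslash B_\can$ is right noetherian. It is flat as a left $B_\can$-module, and $B_\can\subseteq HB$ is an epimorphism of rings. If $B$ is generated as an algebra by $n$ elements, then $HB$ is generated as an algebra by $2n$ elements.
\end{corollary}

\begin{proof}
By \cite[Chapter XI, Theorem 2.1]{Stenstrom}, an inclusion of rings $R\subseteq R'$ is an epimorphism that makes $R'$ a flat left $R$-module if and only if, for each $h\in R'$, there are $b_l\in R$ and $s_l\in R'$ with $hb_l\in R$ and $\sum_lb_ls_l=1$. This is \eqref{hfraction}. The other statements are contained in Theorem~\ref{main}.
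\end{proof}

\begin{examples}
\begin{enumerate}
\item If $B$ is finite-dimensional, regular matrices over $B_\can$ are invertible, so $HB=B_\can$. We recover the fact from \cite{AMS} that $HB$ is a quotient of $B$.
\item Unlike in the finite-dimensional case, one cannot replace $B_\can\oslash B_\can$ by $B\oslash B$. Let $M$ be the monoid generated by $a$ and $b$ with relations $ab=a^2$ and $b^2=ba$. The bialgebra $B=kM=k[a]\oplus bk[a]$ is right noetherian, and $HB=k[a,a^{-1}]$ with $\eta(a)=\eta(b)$. The space $B\oslash B$ has as basis the classes of $M\times M$ under the equivalence relation generated by $(u,v)\sim(um,vm)$. On a class in which $v$ is longer than $u$, the first letter of $v$ is constant. So $1\ot a$ and $1\ot b$ are distinct in $B\oslash B$, although they have the same image in $HB$.
\item Strong connectedness cannot be omitted. Let $A$ be the linearization of the category with two objects and three parallel arrows between them. It is finite-dimensional and cancellative. The endomorphism algebras of $HA$ are group algebras of a free group of rank two, which are not noetherian.
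\end{enumerate}
\end{examples}

\subsection{Bialgebras of subexponential growth}

The chain condition can be replaced by a growth condition. We say that an algebra has \emph{subexponential growth} if $(\dim V^m)^{1/m}\to1$ for every finite-dimensional subspace $V$ containing $1$. This holds for all algebras of finite Gelfand--Kirillov dimension.

\begin{theorem}\label{growth}
Let $B$ be a bialgebra of subexponential growth. Then $HB$ is spanned by the elements $\eta(a)S\eta(b)$ with $a,b\in B$, and so it is finitely generated if $B$ is. If $B$ is cancellative, then $\eta$ is injective and $HB\cong B\oslash B$.
\end{theorem}

\begin{proof}
Let $Z\in M_n(B)$ be regular and $v_1,\ldots,v_r\in B^n$. We claim that $v_ib\in ZB^n$ for all $i$ and some $b\ne0$. Otherwise $(b,u_1,\ldots,u_r)\mapsto(Zu_i-v_ib)_i$ is an injective map $B^{nr+1}\to B^{nr}$. If $V$ is spanned by $1$ and the entries of its matrix, we get $(nr+1)\dim V^m\le nr\dim V^{m+1}$ for all $m$, which contradicts the growth condition. The claim, applied to $B$ and $B^{op,cop}$, shows that if $B$ is cancellative then it is right and left Ore. So the last statement follows from Theorem~\ref{ore}.

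For the first statement, we replace $B$ by its image in $H=HB$. Let $\Sigma$ be the set of square matrices over $B$ that are invertible over $H$, and $R$ the set of entries of their inverses. Then $R$ is a subalgebra containing $B$, see \cite[Theorem 7.1.2]{Cohn}. Any matrix $Y$ over $R$ has the form $PZ^{-1}P'$ with $Z\in\Sigma$ and scalar matrices $P,P'$: take for $Z$ a block diagonal matrix with one block for each entry of $Y$. If $Y$ is a square matrix that is invertible over $H$, then
$$\begin{pmatrix}Z&P'\\P&0\end{pmatrix}\in\Sigma,$$
and $-Y^{-1}$ is a block of the inverse of this matrix. So $Y^{-1}$ has entries in $R$, and it follows as in Lemma~\ref{existdenom} that $R=H$. A finite subset of $H$ therefore consists of entries of $Z^{-1}$ for a single $Z\in\Sigma$. It has a denominator, by the claim with $v_i=e_i$. Now apply Lemma~\ref{fraction}.
\end{proof}

\section{On the embedding of quantum semigroups}\label{embedding}

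\subsection{Bialgebras without zero divisors}

A commutative bialgebra without zero divisors is cancellative, since the determinant of a multiplicative matrix has counit $1$. This argument is not available in general, and we use the comultiplication instead.

\begin{theorem}\label{domain}
Let $B$ be a bialgebra such that $B\ot B$ has no zero divisors. Suppose that $B$ is left and right noetherian, or has subexponential growth. Then $B$ is cancellative, and hence embeds in its Hopf envelope $HB\cong B\oslash B$.
\end{theorem}

\begin{proof}
Under either hypothesis $B$ is a left and right Ore domain; for subexponential growth this is the claim in the proof of Theorem~\ref{growth}, with $n=1$. Let $K$ be its skew field of fractions. The algebra $K\ot B$ has no zero divisors, since denominators in the first factor can be cleared on either side. We show that every multiplicative matrix $X\in M_n(B)$ is invertible over $K$. The same statement for $B^{cop}$ then takes care of the transposes, and Theorems~\ref{main} and~\ref{growth} give the conclusion.

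Suppose that $X$ is not invertible over $K$. Choose a minimal set of rows that is left linearly dependent over $K$. After renumbering rows and columns simultaneously, we may assume that these are the first $s$ rows. Clearing denominators, we find non-zero elements $a_1,\ldots,a_s\in B$ with
\begin{equation}\label{dependence}
\sum_{i=1}^sa_iX_{ij}=0\qquad\text{for all }j.
\end{equation}
Put $q_i=a_1^{-1}a_i$, so that $X_{1l}=-\sum_{i\ge2}q_iX_{il}$ for all $l$. Since $X$ is multiplicative, this implies
$$\Delta(X_{1j})=-\sum_{i=2}^s(q_i\ot1)\Delta(X_{ij}).$$
We apply $\Delta$ to \eqref{dependence} and substitute this expression. The result is
$$\sum_{i=2}^s\zeta_i\Delta(X_{ij})=0\quad\text{for all }j,\qquad\text{where}\quad\zeta_i=\Delta(a_i)-\Delta(a_1)(q_i\ot1)\in K\ot B.$$
The rows $2,\ldots,s$ of $X$ are independent. So for each $i$ in this range there are $u\in B^n$ and $0\neq b\in B$ such that $\sum_jX_{lj}u_j=\delta_{li}b$ for $2\le l\le s$. Multiplying the previous equation on the right by $\Delta(u_j)$ and summing over $j$, we obtain $\zeta_i\Delta(b)=0$. Hence $\zeta_i=0$.

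For a linear form $\varphi$ on $B$, write $a^\varphi=a_{(1)}\varphi(a_{(2)})$. We have shown that $a_i^\varphi=a_1^\varphi q_i$ for all $i$, and therefore
$$\sum_{i=1}^sa_i^\varphi X_{i1}=a_1^\varphi\sum_{i=1}^sq_iX_{i1}=0.$$
Applying $\epsilon$ to the left-hand side gives $\varphi(a_1)=0$. As $\varphi$ is arbitrary, this contradicts $a_1\ne0$.
\end{proof}

\begin{corollary}
Let $B$ be a bialgebra which, as an algebra, has an exhaustive $\mathbb N$-filtration whose associated graded algebra is a quantum affine space. Then $B$ embeds in a finitely generated noetherian Hopf algebra.
\end{corollary}

\begin{proof}
The algebras $B$ and $B\ot B$ are finitely generated noetherian domains, because their associated graded algebras are quantum affine spaces. So Theorem~\ref{domain} and Corollary~\ref{bialgebra} apply. Since the antipode of $HB$ is bijective, $HB$ is noetherian on both sides.
\end{proof}

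The next example shows that the hypothesis on $B\ot B$ cannot be replaced by the same hypothesis on $B$.

\begin{example}\label{real}
In $M_2(\CC[t])$, with matrix units $E_{ij}$, put $\sigma=E_{21}+tE_{12}$ and $P=1+\sigma$. Let
$$\mathcal B=\{t^mE_{11},\ t^mE_{22},\ t^mE_{21},\ t^{m+1}E_{12}\mid m\ge0\}.$$
One has $bPb'\in\mathcal B$ for all $b,b'\in\mathcal B$, so $M=\{1\}\cup\mathcal BP$ is a monoid. As $\det P=1-t$ is non-zero and not a unit, the elements of $M$ are linearly independent over $\CC$. The monoid algebra $\CC M\subseteq M_2(\CC[t])$ contains $t=1-(1-\sigma)P$, so it is a finitely generated $\CC[t]$-module.

Since $\sigma^2=t$, the map $\tau(a)=\sigma\bar a\sigma^{-1}$ is an antilinear involutive automorphism of $M_2(\CC(t))$, where the bar conjugates coefficients. It permutes $M$. Hence the fixed ring $B=(\CC M)^\tau$ is a real bialgebra with $B\ot_\RR\CC=\CC M$, and $B$ is noetherian. The fixed ring of $\tau$ in $M_2(\CC(t))$ is generated over $\RR(t)$ by the anticommuting elements $i(E_{11}-E_{22})$ and $\sigma$, whose squares are $-1$ and $t$. This quaternion algebra is a skew field, as $t$ is not a sum of two squares in $\RR(t)$. So $B$ has no zero divisors. However, $E_{11}P\ne1$ is an idempotent grouplike element of $\CC M$. Thus $\CC M$, and hence $B$, does not embed in a Hopf algebra.
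\end{example}

\subsection{Quantum determinants}

In the classical examples one denominator is enough. We show that this holds for all Artin--Schelter regular quantum matrix algebras. The idea of reading off a determinant from the top degree of a Frobenius algebra is Manin's \cite{Manin}, see also \cite{FG, RV}. We apply it to the bialgebra itself, which has both a left and a right coaction. Comparing the two gives normality.

By a \emph{quantum matrix algebra} we mean a bialgebra $B=\bigoplus_{n\ge0}B_n$ that is a graded algebra generated by $B_1$, with $B_0=k$, such that each $B_n$ is a finite-dimensional subcoalgebra. In this subsection $k$ denotes the module $B/B_{>0}$. Recall that $B$ is \emph{Artin--Schelter regular} if it has finite global dimension $d$ and $\Ext^i_B(k,B)$ is one-dimensional for $i=d$ and zero otherwise. In this case $\Ext^*_B(k,k)$ is a Frobenius algebra \cite[Corollary D]{LPWZ}.

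\begin{theorem}\label{determinant}
Let $B$ be an Artin--Schelter regular quantum matrix algebra. There is a grouplike element $D\in B$ such that $\eta(D)$ is normal in $\eta(B)$ and $HB=\eta(B)[\eta(D)^{-1}]$. If $B$ also satisfies the hypotheses of Theorem~\ref{domain}, then $D$ is normal in $B$ and $HB=B[D^{-1}]$.
\end{theorem}

\begin{proof}
We may assume that $d\geq1$. The space $T_i=\Tor_i^B(k,k)$ is the homology of the bar complex with terms $B_{>0}^{\ot i}$. As $B_{>0}$ is an ideal and a subcoalgebra, the differentials and the deconcatenation maps of this complex are morphisms of right $B$-comodules, and also of left $B$-comodules. We have $T_1=B_1$. By the Frobenius property, $T_d$ is one-dimensional, and the images of a generator under
$$T_d\to T_1\ot T_{d-1}\qquad\text{and}\qquad T_d\to T_{d-1}\ot T_1$$
are non-degenerate tensors.

The right coaction on $T_d$ is given by a grouplike element $g$. Let $X$ and $Y$ be the matrices of the right comodules $T_1$ and $T_{d-1}$. Colinearity of the two maps means that
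$$XEY^t=gE\qquad\text{and}\qquad YE'X^t=gE'$$
for some invertible scalar matrices $E,E'$. From now on we work in $HB$ and omit $\eta$. Let $C$ and $C'$ be the spans of the entries of $X$ and $Y$, so that $C$ is the image of $B_1$. The two equations give $S(C)=C'g^{-1}$ and $S(C')=Cg^{-1}$. Hence $S^2(C)=gCg^{-1}$.

The left coactions similarly give a grouplike element $h$, and multiplicative matrices $X_1$ and $Y_1$ such that
$$X_1^tFY_1=hF\qquad\text{and}\qquad Y_1^tF'X_1=hF'$$
for some invertible scalar matrices $F,F'$. The entries of $X_1$ span $C$. If those of $Y_1$ span $C''$, we get $S(C'')=h^{-1}C$ and $S(C)=h^{-1}C''$. Hence $S^2(C)=h^{-1}Ch$.

Comparing the two formulas for $S^2(C)$, we see that $D=hg$ satisfies $DC=CD$. So $D$ is normal in $\eta(B)$. The subalgebra $\eta(B)[D^{-1}]$ contains $g^{-1}=D^{-1}h$. It therefore contains $S^{2m}(C)=g^mCg^{-m}$ and $S^{2m+1}(C)=g^mC'g^{-m-1}$ for all $m\ge0$, and these generate $HB$. The last statement follows because $\eta$ is then injective.
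\end{proof}

\section{Conclusions and outlook}

For a strongly connected right noetherian semi-Hopf category $A$, the free construction of \cite{GV} splits into two elementary steps:
\[
\xymatrix@C=3em{
A\ar@{->>}[r]\ar@/_1.5pc/[rr]_\eta & A_\can\ \ar@{^{(}->}[r] & A_\can\oslash A_\can\cong HA.
}
\]
The first removes the failure of cancellation, and the second passes to fractions. The infinitely many iterates of the antipode in the general construction contribute nothing beyond the first one. For linearizations of ordinary categories, Theorem~\ref{ore} gives back groupoids of fractions.

Several questions remain open. Wu and Zhang \cite{WZ} asked whether every noetherian Hopf algebra is finitely generated as an algebra, see \cite{JZ, HTWZ} for recent work. We do not answer this. Corollary~\ref{bialgebra} gives a positive answer only for those Hopf algebras that are generated, as Hopf algebras, by a finitely generated right noetherian sub-bialgebra. Next, Example~\ref{real} depends on the base field not being algebraically closed. We do not know whether, over an algebraically closed field, every noetherian bialgebra without zero divisors embeds in a Hopf algebra. Finally, it would be interesting to have a version of Theorem~\ref{ore} for the opcategories discussed at the end of \cite{GV}. There, an embedding theorem would provide a general way to prove that Hopf--Galois objects given by generators and relations are non-zero.

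\end{document}
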